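\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Quantum Hall stripes in fast rotating Fermi gases with strongly tilted dipoles: an asymptotically exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the many-body ground state of dipolar fermions in the lowest Landau level when the tilt angle $\theta$ of the dipoles approaches $90^\circ$. Few-particle numerics have assigned this regime to a compact $\nu=1$ droplet. We prove that, in the thermodynamic limit, such a droplet minimizes the energy per particle only at $\theta=90^\circ$. Close to this angle the ground state consists of filled and empty stripes parallel to the dipoles. In a thin layer their period at local filling $\nu$ is $\pi e^{(4/3)\tan^2\theta-1-\gamma_E/2}/(\sqrt2\sin\pi\nu)$ magnetic lengths, with $\gamma_E$ Euler's constant. We obtain the binding energy including its prefactor, the density profile, the mean angular momentum, the Bragg peaks of the structure factor, and the confinement at which a $\nu=1$ core appears. No mean-field approximation is made. The main tool is a sharp lower bound on the energy of quantum Hall edges that holds in every many-fermion state.
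\end{abstract}

\maketitle

\section{Introduction}

Fermions with a permanent dipole moment provide a quantum Hall system with an adjustable interaction. Under fast rotation they occupy the lowest Landau level (LLL), where dipoles along the rotation axis are expected to form Laughlin liquids~\cite{baranov}. Tilting the dipoles by an angle $\theta$ weakens the repulsion and eventually produces attraction along one direction. Qiu \emph{et al.}~\cite{qiu} mapped the resulting phases by exact diagonalization of up to eight particles. For six particles in a weak trap, they found that the Laughlin state gives way to crystal-like states and then, for $\theta>49.3^\circ$, to an elliptical integer quantum Hall (IQH) droplet. Hu \emph{et al.}~\cite{hu} treated up to ten particles on a torus. They located the closing of the Laughlin gap near $53^\circ$ and described the phase beyond it as one bound cluster of adjacent orbitals. The recent proofs of a Laughlin gap~\cite{gap} concern the short-range $V_1$ model. We know of no controlled result on the strongly tilted gas at large particle number.

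There is reason to doubt that a single cluster survives. Classical two-phase systems with $1/r^3$ repulsion break into domains whose size is exponential in the line tension~\cite{ng,spivak}, and in one dimension the best arrangement is known to be periodic~\cite{gll}. Stripes are also familiar from the Hartree-Fock theory of high Landau levels~\cite{kfs,mc}. For the present problem these ideas supply only trial states. Quantum fluctuations at zero temperature were left uncontrolled even in high Landau levels~\cite{mc}, and in the LLL they are strong enough to produce the fractional quantum Hall effect. The stripes gain an exponentially small energy, which an unknown correlation energy could easily outweigh.

Here we prove a matching lower bound over all $N$-fermion states. It yields the energy, density and stripe correlations of the true ground state as $\theta\to90^\circ$, with all constants explicit. It also replaces the large-tilt part of the numerical phase diagram of Ref.~\cite{qiu} by a closed-form scaling function.

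Section~\ref{model} sets up the model. Section~\ref{inplane} treats in-plane dipoles and establishes the bound on edge energies. The main theorem is stated and proved in Sec.~\ref{tilted}. Section~\ref{phase} derives the phase diagram, and Sec.~\ref{concl} discusses the scope of the results.

\section{Model}\label{model}

We use the model and units of Ref.~\cite{qiu}. The magnetic length is 1, the dipoles lie in the $x$-$z$ plane, and the layer has a fixed thickness $q\ge0$. The LLL is $L^2(\mathbb R)$, with guiding center $R=(X,Y)$ and $X=-i\partial_Y$. The Hamiltonian is
\[
H=\alpha L^z+\sum_{i<j}V_{ij},\qquad L^z=\tfrac12\sum_j(R_j^2-1)\ge L_0=\tfrac12N(N-1),
\]
where $V$ is the projected dipolar interaction and $\alpha>0$ is the confinement. Since $V$ is bounded, a ground state exists; its energy is denoted by $E$. The letters $C,c$ denote positive constants independent of $N$, $\theta$ and the state.

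Let $W(k)=e^{ik\cdot R}$ and $\rho_k=\sum_jW_j(k)$. For a normalized state we write
\[
\overline M=\langle L^z\rangle,\qquad S(k)=\langle\rho_k^\dagger\rho_k\rangle\ge0,\qquad S[w]=\int w(k)S(k)\,d^2k .
\]
The structure factor is self-dual~\cite{haldane}. Indeed, the exchange operator of two particles is $\int W(k)\otimes W(-k)\,d^2k/2\pi$. Multiplying it by $W(p)\otimes W(-p)$ and using antisymmetry shows that, in any state, $S-N$ changes sign under
\[
h\mapsto\tilde h(p)=\int\frac{d^2k}{2\pi}\,e^{i(k_xp_y-k_yp_x)}h(k).
\]
Hence every Schwartz function with $\tilde h=h$ satisfies
\begin{equation}\label{dual}
S[h]=2\pi N h(0).
\end{equation}

Up to an additive constant, the Fourier transform of the quasi-two-dimensional dipolar potential is $2\pi e^{k^2/2}(\sin^2\theta\,w_1-\cos^2\theta\,w_2)$ (see, e.g., Ref.~\cite{hu}), where
\[
w_1=\frac{k_x^2}{|k|}G(|k|),\qquad w_2=|k|G(|k|),\qquad G(k)=e^{(q^2-1)k^2/2}\,{\rm erfc}(qk/\sqrt2).
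\]
Projection multiplies it by $e^{-k^2/2}$, and the constant drops out by Eq.~(\ref{dual}). Therefore
\begin{equation}\label{energy}
\langle H\rangle=\alpha\overline M+e_1N+\frac1{4\pi}S[\sin^2\theta\,w_1-\cos^2\theta\,w_2],\qquad
e_1=\frac{3\cos^2\theta-1}{4}\int_0^\infty Gk^2dk .
\end{equation}

We need two more identities. For a one-body operator $A$ with Schwartz kernel, let $\hat A(k)={\rm Tr}\,AW(k)^\dagger$, let $A_a$ be its translate by $a\in\mathbb R^2$, and let $d\Gamma(A)=\sum_jA_j$. Since $d\Gamma(A_a)=\int e^{-ik\cdot a}\hat A(k)\rho_k\,d^2k/2\pi$, Plancherel's theorem gives
\begin{equation}\label{planch}
\int d^2a\,\langle d\Gamma(A_a)^\dagger d\Gamma(A_a)\rangle=S[|\hat A|^2].
\end{equation}

Next, consider a Slater determinant whose projection $P$ has Weyl symbol $p(r)$. Wick's theorem gives $S[w]=Q_w[p]$, where
\begin{equation}\label{slater}
Q_w[p]=\int\frac{d^2k}{(2\pi)^2}\,w|\hat p|^2+\int\frac{d^2k}{4\pi}\,w\,\|p(\cdot+k^\perp)-p\|_2^2 .
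\end{equation}
Here $\hat p=\int pe^{-ik\cdot r}d^2r$ and $k^\perp=(-k_y,k_x)$. For $w=w_1,w_2$ this is a bounded nonnegative form on $L^2$. Because $w(0)=0$, it can be written as
\begin{equation}\label{kernel}
Q_w[p]=\int\mathcal K_w(t)\,\|p(\cdot+t)-p\|_2^2\,d^2t,\qquad|\mathcal K_w(t)|\le C(1+|t|)^{-3},
\end{equation}
with $\mathcal K_w(k^\perp)=(w-\tilde w)(k)/4\pi$. The decay holds because $w$ is smooth and rapidly decreasing away from the origin, where $\partial^jw=O(|k|^{1-|j|})$.

For a straight $\nu=1$ edge parallel to $x$, Eq.~(\ref{slater}) suggests the following quantities per unit length:
\[
\tau[w]=\int\frac{d^2k}{4\pi}|k_x|w,\qquad\lambda[w]=\tau[w]+\int\frac{dk_y}{2\pi}\frac{w(0,k_y)}{k_y^2}.
\]
We take these as definitions and set
\[
\kappa=\frac23\int_0^\infty Gk^3dk,\qquad I=-\int_0^\infty G'(k)\ln k\,dk .
\]
Angular integration gives $\tau[w_1]=\kappa/\pi$ and $\tau[w_2]=3\kappa/2\pi$. The logarithmic divergence of $\lambda[w_2]$ is what drives stripe formation.

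\section{Quantum Hall states with in-plane dipoles}\label{inplane}

\subsection{Energy of the compact droplet}

Let $P$ project on the first $N$ oscillator orbitals. Each component of $[R,P]$ has rank two and norm $O(\sqrt N)$. Hence $\|P_t-P\|_{\rm HS}^2\le\|P_t-P\|_1\le C\min(N,|t|\sqrt N)$. By Eq.~(\ref{kernel}), the interaction energy is
\begin{equation}\label{droplet}
e_1N+O(\sqrt N\ln N)
\end{equation}
for every $\theta$. The same argument applies to an elliptical droplet of any fixed aspect ratio.

At $\theta=90^\circ$ the last term of Eq.~(\ref{energy}) is nonnegative, so
\begin{equation}\label{ninety}
0\le E-\alpha L_0-e_1N\le C\sqrt N\ln N .
\end{equation}
The IQH droplet thus has the exact bulk energy at this angle. To go further we must understand the remainder. We measure it by
\[
T=S[w_1]/\tau[w_1]>0,
\]
the length of straight edge that would cost the same energy.

\subsection{A sharp bound on the length of edges}

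Although $w_1$ vanishes on the $k_y$ axis, antisymmetry lets it control all directions.

\begin{lemma}\label{coer}
With $w_0=k^2(1+|k|)^{-7}$, every state satisfies $S[w_0]\le CT$.
\end{lemma}

\begin{proof}
The functions $(k_y^2-k_x^2)e^{-k^2/2}$ and $(k^4-4k^2)e^{-k^2/2}$ are self-dual and vanish at $0$. By Eq.~(\ref{dual}),
\[
S[(k^2/2+k^4/8-2k_x^2)e^{-k^2/2}]=0 .
\]
Since $k^4/8\ge2k_x^2$ for $|k|\ge4$, we obtain $S[k^2e^{-k^2/2}]\le4S[k_x^2e^{-k^2/2}1_{|k|<4}]\le CT$.

For $\beta\ge4$, apply Eq.~(\ref{dual}) to $e^{-k^2/2\beta}+\beta e^{-\beta k^2/2}-(1+\beta)e^{-k^2/2}$. This gives
\[
S[e^{-k^2/2\beta}-e^{-k^2/2}]=\beta S[e^{-k^2/2}-e^{-\beta k^2/2}]\le C\beta^2T .
\]
The shell $\beta\le k^2\le4\beta$ therefore has $S$-weight at most $C\beta^2T$. On it $w_0\le\beta^{-5/2}$, and we sum over $\beta=4^j$.
\end{proof}

To detect edges, fix a smooth, real, even, normalized orbital $\phi(Y)$ supported in $[-\frac12,\frac12]$. Let $n(a)$ be the occupation of its translate by $a$, and let $F(k)=\langle\phi|W(k)^\dagger|\phi\rangle$. The function $F$ is real, Schwartz and even in each variable, with $F(0)=1$. Fourier inversion gives
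\begin{equation}\label{resol}
\int\frac{d^2a}{2\pi}e^{ik\cdot a}n(a)=F(k)\rho_k .
\end{equation}
Define
\begin{equation}\label{Ddef}
D(b)=\int d^2a\,\langle[n(a+be_y)-n(a)]^2\rangle=S[2(1-\cos bk_y)F^2].
\end{equation}
Widely separated straight edges of total length $T$ would give $D(b)=bT$.

Occupations at vertical distance at least 1 are commuting projections, so their squared differences obey the triangle inequality. Also $D(b)\le Cb^2T$ by Lemma~\ref{coer}. For $b,b'\ge1$ it follows that
\begin{equation}\label{Dprop}
\begin{gathered}
D(b)\le4\pi N,\qquad D(b+b')\le D(b)+D(b'),\\
D(b)\le CbT,\qquad|D(b)-D(b')|\le C(1+|b-b'|)T .
\end{gathered}
\end{equation}
When $|b-b'|<1$, the last bound is obtained by passing through $\max(b,b')+1$.

The next lemma is the central step. It shows that the constant in $D(b)\le CbT$ is asymptotically 1, so no correlated edge is cheaper than the sharp one. The mechanism is the anomalous density commutator of a chiral edge~\cite{wen}. Opposite edges contribute with opposite signs, so we weight the commutator by an operator that measures the local orientation. The resulting inequality resembles the three-index positivity conditions of density matrix theory~\cite{erdahl}.

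\begin{lemma}\label{key}
Let $0<\delta\le1$. Let $w\ge0$ be even in each variable, supported in $\{|k_x|\ge\delta,\ |k|\le1/\delta\}$, and Lipschitz with constant $1/\delta$. For every state and all $b\ge1$,
\begin{equation}\label{keyw}
\tau[w]\,D(b)/b\le S[w]+C\delta^{-6}b^{-1/4}T .
\end{equation}
Moreover,
\begin{equation}\label{keyD}
D(b)\le(1+Cb^{-1/28})\,bT .
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=b^{1/4}$. Since $\tau[w]\le C\delta^{-5}$, Eq.~(\ref{keyw}) follows from Eq.~(\ref{Dprop}) unless $\xi\ge4/\delta$, which we now assume.

\emph{The window.} Choose a smooth $0\le\chi\le1$ supported in $[1+1/\delta,\,b-1-1/\delta]$. It equals 1 there, except on two end ramps of unit length and fixed shape. Let $\zeta(t)=\xi^{1/2}\zeta_0(\xi t)$, where $\zeta_0$ is a fixed smooth, real, even, $L^2$-normalized function supported in $[-1,1]$. Define
\[
Z(Y,Y')=\chi\big(\tfrac{Y+Y'}2\big)\zeta(Y-Y'),\qquad A^p=W(p/2)ZW(p/2).
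\]
Then $\hat Z(k)=\zeta(k_x)\int\chi(y)e^{-ik_yy}dy$, $\hat A^p(k)=\hat Z(k-p)$ and $(A^p)^\dagger=A^{-p}$.

For $|p|\le1/\delta$ the kernel of $A^p$ is supported in $[1,b-1]^2$. So $\mathcal A=d\Gamma(A^p)$ commutes with $\sigma=n(be_y)-n(0)$. As $|\sigma|\le1$, the operator $(1-\sigma)\mathcal A^\dagger\mathcal A+(1+\sigma)\mathcal A\mathcal A^\dagger$ is nonnegative. That is,
\begin{equation}\label{opineq}
\mathcal A^\dagger\mathcal A+\mathcal A\mathcal A^\dagger\ge\sigma\,d\Gamma([A^{-p},A^p]).
\end{equation}
We integrate this over all translations and over $p_x>0$ with weight $w(p)$. By Eq.~(\ref{planch}), the left side becomes $S[w*|\hat Z|^2]$.

\emph{The right side.} With $K=Z^2$,
\[
[A^{-p},A^p]=K_{(-p_y/2,\,p_x/2)}-K_{(p_y/2,\,-p_x/2)} .
\]
Since $w$ is even in $p_y$, we may reverse $p_y$ in the second term. The difference then equals $\int_{-p_x/2}^{p_x/2}\partial_vK_{(-p_y/2,v)}\,dv$.

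On the plateau of $\chi$, the kernel of $K$ depends only on $Y-Y'$ and has diagonal $\int\zeta^2=1$. Hence $\partial_vK_{(0,v)}|_{v=0}=K^+-K^-$, where $K^\pm$ have trace 1 and are supported near the upper and lower ramps. Their kernels vanish for $|Y-Y'|>2/\xi$. Each derivative in $Y+Y'$ costs a constant, and a derivative in $Y-Y'$ costs $C\xi$. Thus
\[
\int_{p_x>0}w(p)[A^{-p},A^p]\,d^2p=2\pi\tau[w](\bar K^+-\bar K^-),
\]
where $\bar K^\pm$ are averages of translates of $K^\pm$ by at most $1/\delta$.

Subtract from $\bar K^+$ and $\bar K^-$ the projections on the orbitals at $be_y$ and $0$, and call the remainders $\Theta^\pm$. They are traceless. After translating $\Theta^+$ back by $be_y$, both transforms have gradient at most $C\xi$ and are bounded by $C(1+|k|)^{-4}$. So $|\hat\Theta^\pm|^2\le C\xi^2w_0$. By Cauchy-Schwarz, Eq.~(\ref{planch}) and Lemma~\ref{coer}, the integrated right side of Eq.~(\ref{opineq}) is at least
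\[
2\pi\tau[w]\big(D(b)-C\xi\sqrt{D(b)T}\big)\ge2\pi\tau[w]\big(D(b)-Cb^{3/4}T\big).
\]

\emph{The left side.} Write $|\hat Z|^2=(2\pi\int\chi^2)\,\omega$, with $\omega$ a probability density and $b/2\le\int\chi^2\le b$. The density $\omega$ is supported in $|k_x|\le1/\xi$. Because the ramps are fixed, $\int k_y^2\omega\le C/b$, and the mass in $|k_y|>t\ge1$ is at most $Cb^{-1}t^{-5}$.

Therefore $w*\omega$ vanishes for $|k_x|<\delta/2$ and differs from $w$ by at most $C/(\delta\xi)$ everywhere. For $|k|>3/\delta$ it is at most $C\delta^{-2}b^{-1}|k|^{-5}$. Since $w_0\ge c\delta^5$ on $\delta/2\le|k|\le3/\delta$, we have $w*\omega\le w+C\delta^{-6}\xi^{-1}w_0$. The left side is thus at most $2\pi b\,(S[w]+C\delta^{-6}\xi^{-1}T)$, which proves Eq.~(\ref{keyw}).

Finally, cut $w_1$ off smoothly to $|k_x|\ge\delta$, $|k|\le1/\delta$. This keeps the Lipschitz constant bounded and lowers $\tau$ by $O(\delta)$. The choice $\delta=b^{-1/28}$ gives Eq.~(\ref{keyD}) for large $b$, and Eq.~(\ref{Dprop}) covers bounded $b$.
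\end{proof}

\subsection{Structure of states that saturate the bound}

Near equality in Eq.~(\ref{keyD}) forces the short-distance correlations of a straight sharp edge. We need this to obtain the prefactor of the stripe period.

\begin{lemma}\label{rigid}
Consider a sequence of states and lengths $b\to\infty$ with $D(b)/bT\to1$. Let $v=\beta w_1+v'$, where $\beta$ is bounded and continuous for $k_x\ne0$, and $v'$ is continuous with $|v'|\le Ck^2(1+|k|)^{-8}$. Assume both are even in each variable. Then $S[v]/T\to\lambda[v]$.
\end{lemma}

\begin{proof}
First let $v'=0$. By linearity we may take $0\le\beta\le1$. Equation~(\ref{keyw}) and approximation from below give $\liminf S[\beta w_1]/T\ge\tau[\beta w_1]$, and likewise for $1-\beta$. The sum of the two expressions is exactly $\tau[w_1]$, so both converge.

Next let $v$ be smooth and compactly supported, with $v(0)=0$. Put
\[
j(k)=\Big[v(0,k_y)-\frac{e^{-k_y^2/2}}{2\sqrt{2\pi}}\int v(0,t)\,dt\Big]e^{-k_x^2/2},\qquad h=j+\tilde j .
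\]
Then $h$ is self-dual and $h(0,k_y)=v(0,k_y)$, so $S[h]=0$. Also $\lambda[h]=0$. To see this, note that $\int\tilde h\,dp_y=\int h(0,k_y)e^{-ik_yp_x}dk_y$, while the Fourier transform of $|p_x|$ is $-2/k_y^2$.

The difference $v-h$ is Schwartz and $O(k_x^2)$. Split it smoothly at $|k|\sim t$. The inner part has the form $\beta w_1$, and the outer part is bounded by $Cw_0/t$. The first case and Lemma~\ref{coer} give the claim as $t\to\infty$.

A general $v'$ differs from a function of the second kind by at most $\eta w_0+Ck^2\psi(k/\eta)$. Here $\psi$ is a fixed smooth radial bump and $\eta>0$ is arbitrary. Lemma~\ref{coer} controls the first error. The second is itself of the second kind and has $\lambda=O(\eta)$.
\end{proof}

\section{Stripe states with tilted dipoles}\label{tilted}

The relevant length and energy scales are
\begin{equation}\label{scales}
\Lambda=\exp\big[\kappa(\tan^2\theta-\tfrac32)+1-\gamma_E-I\big],\qquad\Delta=\frac{\cos^2\theta}{\pi\Lambda}.
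\end{equation}
For $g>0$ and profiles $0\le\nu\le1$ with $\int\nu\,d^2r=2\pi$, define
\[
\mathcal F_g[\nu]=\int\frac{d^2r}{2\pi}\Big[\frac{gr^2}2\nu-\frac{\sin\pi\nu}\pi\Big].
\]
This functional is strictly convex. Its minimizer $\nu_g$ has compact support and satisfies
\begin{equation}\label{profile}
\cos\pi\nu_g(r)=\max\{-1,\min\{1,\,gr^2/2-\mu\}\},
\end{equation}
with $\mu$ fixed by the normalization.

\begin{theorem}
Fix $q\ge0$, $g>0$ and $0<\epsilon\le1$. Let $\theta\to90^\circ$ with $N\ge\Lambda^{2+\epsilon}$ and $\alpha=g\Delta/N$. For any choice of ground states the following hold.

(i) $(E-e_1N)/N\Delta\to\mathcal F_g[\nu_g]$.

(ii) The particle density $\varrho$ satisfies $2\pi\varrho(\sqrt N\,r)\to\nu_g(r)$ weakly, and $\overline M/L_0\to\int r^2\nu_g\,d^2r/2\pi$.

(iii) For every continuous compactly supported $\psi$,
\begin{equation}\label{bragg}
\frac1N\int\psi(\Lambda k)S(k)\,d^2k\to\int d^2r\sum_{n\in\mathbb Z}\Big(\frac{\sin n\pi\nu_g}{n\pi}\Big)^2\psi(0,2n\sin\pi\nu_g),
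\end{equation}
where the $n=0$ coefficient is $\nu_g^2$.
\end{theorem}

The right side of Eq.~(\ref{bragg}) consists of the Bragg peaks of fully filled and fully empty stripes along $x$, with local period $\pi\Lambda/\sin\pi\nu_g(r)$. The condition on $N$ says that the cloud contains many periods. It allows $N\to\infty$ to be taken first.

In the proof, constants may depend on $g$ and $\epsilon$. We put $U=N/\Lambda$ and $b_0=\Lambda^{1/2}$. We choose a multiple $L$ of $b_0$ between $\Lambda^{1+\epsilon/4}$ and $2\Lambda^{1+\epsilon/4}$. Then $L^2=o(N)$, the ratio $L/\Lambda$ exceeds every power of $\ln\Lambda$, and $1/\cos^2\theta=O(\ln\Lambda)$.

\subsection{Trial states}\label{trial}

For regular stripes with period $d$ and filled fraction $\nu$, the probability that two points at vertical distance $b$ lie in different phases is
\begin{equation}\label{calD}
\mathcal D(b;d,\nu)=2\min\{{\rm dist}(b/d,\mathbb Z),\nu,1-\nu\}=2\sum_n\Big(\frac{\sin n\pi\nu}{n\pi}\Big)^2\Big(1-\cos\frac{2\pi nb}d\Big).
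\end{equation}
Per unit area, Eq.~(\ref{slater}) becomes
\[
\varepsilon_w=\sum_n\Big(\frac{\sin n\pi\nu}{n\pi}\Big)^2w(0,2\pi n/d)+\int\frac{d^2k}{4\pi}w\,\mathcal D(k_x;d,\nu).
\]
We have $\mathcal D\le2|k_x|/d$, with equality for $|k_x|\le d\min(\nu,1-\nu)$. Summation by parts gives, as $d\to\infty$,
\[
\sum_{n\ge1}G(2\pi n/d)\frac{1-\cos2\pi n\nu}n=\ln\frac{d\sin\pi\nu}\pi+\gamma_E+I+o(1).
\]
Consequently
\begin{equation}\label{stripeE}
\frac{\sin^2\theta\,\varepsilon_{w_1}-\cos^2\theta\,\varepsilon_{w_2}}{4\pi}\le\frac{\cos^2\theta}{2\pi^2d}\Big[\ln\frac{\pi\Lambda}{d\sin\pi\nu}-1+o(1)\Big].
\end{equation}
The error is independent of $\theta$ and uniform for $\nu$ in compact subsets of $(0,1)$. At $d=\pi\Lambda/\sin\pi\nu$ the right side is $-\Delta[\sin\pi\nu+o(1)]/2\pi^2$.

Approximate $\nu_g$ by a normalized profile that takes constant values in $(0,1)$ on finitely many rectangles and vanishes elsewhere. Magnify it by $\sqrt N$ and discretize it on a grid of squares of side $L$, keeping $\sum\nu_\square L^2=2\pi N$. In each nonempty square place $\lceil L\sin\pi\nu_\square/\pi\Lambda\rceil$ periods of horizontal stripes with filled fraction $\nu_\square$. Call the filled set $\Omega$.

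The nonempty squares have total area $O(N)$. So $\|1_\Omega(\cdot+t)-1_\Omega\|_2^2$ equals $\sum_\square L^2\mathcal D(t_y;d_\square,\nu_\square)$ up to $O(N\min(1,|t|/L))$. Equation~(\ref{kernel}) then gives
\[
Q_w[1_\Omega]=\sum_\square L^2\varepsilon_w(\square)+O(N\ln L/L).
\]

We now realize $\Omega$ by orthonormal orbitals, using a standard windowed Fourier system~\cite{dgm}. Let $\chi_L$ be supported in $[0,L]$ and equal to 1 on $[1,L-1]$. Give it fixed smooth ramps with $\chi_L(X)^2+\chi_L(X+L-1)^2=1$ on $[0,1]$. The functions
\[
(L-1)^{-1/2}\chi_L(X-jL)e^{-iy_nX},\qquad y_n=2\pi n/(L-1),
\]
are orthonormal. In column $j$, write $\Omega$ as $[jL,(j+1)L]\times\Omega_j$, and occupy the orbitals with $y_n\in\Omega_j$. There are $O(N/L)$ filled bands, so this gives $N'=N+O(N/L)$ particles.

The Weyl symbol of each orbital is supported in its column, and its marginal is the distribution of $Y$. Hence the symbol $p$ of the determinant satisfies
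\[
\frac{\|p-1_\Omega\|_2^2}{2\pi}=N-N'+2\sum_{\rm occupied}{\rm Prob}(Y\notin\Omega_j).
\]
Since ${\rm Prob}(|Y-y_n|>t)\le C/[Lt(1+t)]$, each band contributes $O(\ln L)$. Adjust the particle number to $N$ by adding or removing $O(N/L)$ orbitals of the same family within the cloud. Then $\|p-1_\Omega\|_2^2=O(N\ln L/L)$.

As $Q_w[1_\Omega]=O(U\ln\Lambda)$, Cauchy-Schwarz gives $Q_w[p]-Q_w[1_\Omega]=o(U/\ln\Lambda)=o(N\Delta)$. Each orbital lies within a root-mean-square distance $O(L)=o(\sqrt N)$ of its square, so the trap energy is a convergent Riemann sum. Letting the approximating profile tend to $\nu_g$, we obtain
\begin{equation}\label{upper}
\limsup\,(E-e_1N)/N\Delta\le\mathcal F_g[\nu_g].
\end{equation}

\subsection{Eliminating the short-distance correlations}

From now on the state is a ground state. Rewrite Eq.~(\ref{energy}) as
\begin{equation}\label{Jdef}
\frac{E-e_1N}{N\Delta}=\frac{g\overline M}{N^2}+\frac J{4\pi U},\qquad J=\kappa T\tan^2\theta-\pi S[w_2].
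\end{equation}
Equation~(\ref{upper}) implies $J\le CU$. For $B\ge1$ define
\[
f_B(k)=\frac2\pi\int_B^\infty\frac{1-\cos bk}{b^2}db,\qquad v_B=w_2-F^2f_B(k_y).
\]
By Eq.~(\ref{Ddef}),
\begin{equation}\label{split}
J=\kappa T\tan^2\theta-\pi S[v_B]-\int_B^\infty\frac{D(b)}{b^2}db .
\end{equation}
The function $v_B$ has the form required in Lemma~\ref{rigid}, because
\[
v_B=\frac{|k|}{|k|+|k_y|}w_1+|k_y|(G-F^2)+F^2(|k_y|-f_B)
\]
and $0\le|k_y|-f_B\le Bk_y^2/\pi$. In particular, $|S[v_1]|\le CT$ by Lemma~\ref{coer}.

To evaluate $\lambda[v_B]$, note that $0\le f_B\le4/\pi B$. We may therefore drop $\tau[F^2f_B]$, and replace $F(0,k_y)$ by 1, with error $O(1/B)$. Next, $f_B(k)=f_1(Bk)/B$ and $f_1''(t)=-2\sin t/\pi t$. Two integrations by parts and $\int_0^\infty\ln t\,\sin t\,dt/t=-\pi\gamma_E/2$ give
\[
\int_\eta^\infty f_B\,\frac{dk}{k^2}=1-\gamma_E-\ln(B\eta)+o(1)\qquad(\eta\to0).
\]
Since $\int_\eta^\infty G\,dk/k=I-\ln\eta+o(1)$, we find
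\begin{equation}\label{lamB}
\pi\lambda[v_B]=\kappa\tan^2\theta-\ln(\Lambda/B)+O(1/B).
\end{equation}

We next show that the ground state nearly saturates Eq.~(\ref{keyD}). Take $B=1$ in Eq.~(\ref{split}). Use Eq.~(\ref{keyD}) up to $b'=\max(1,N/T)$ and $D\le4\pi N$ beyond. This gives $T[\ln(\Lambda/b')-C]\le CU$. For large $\Lambda$ it excludes $T\ge N$, so $\Lambda/b'=T/U$, and therefore
\begin{equation}\label{Tbound}
T\le CU .
\end{equation}
Splitting the integral at $\Lambda$ instead gives
\[
\int_1^\Lambda\Big[T-\frac{D(b)}b\Big]\frac{db}b\le CU .
\]
The negative part of this integrand has integral at most $CT$, by Eq.~(\ref{keyD}). Hence some $b_1\in[\Lambda^{3/4},\Lambda]$ satisfies $T-D(b_1)/b_1\le CU/\ln\Lambda$.

For $1\le b\le\Lambda^{2/3}$, Eq.~(\ref{Dprop}) gives $D(b_1)\le(b_1/b)D(b)+CbT$. Together with Eq.~(\ref{keyD}), this yields
\begin{equation}\label{flat}
D(b)/b=T+o(U)\quad\text{uniformly for }b_0\le b\le\Lambda^{2/3}.
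\end{equation}
Thus $S[v_B]=\lambda[v_B]T+o(U)$ for fixed $B$. This follows from Lemma~\ref{rigid} along subsequences with $T\ge cU$, and from Lemma~\ref{coer} along those with $T=o(U)$.

Insert this and Eq.~(\ref{lamB}) into Eq.~(\ref{split}). Bound the integral from $B$ to $b_0$ by $T\ln(b_0/B)+CTB^{-1/28}$, and let $B\to\infty$ last. The result is
\begin{equation}\label{Jlow}
J\ge T\ln\frac\Lambda{b_0}-\int_{b_0}^\infty\frac{D(b)}{b^2}db-o(U).
\end{equation}

\subsection{Reduction to a classical chain}

For each $a$, consider $L/b_0$ sites on a vertical line centered at $a$, with spacing $b_0$. Their occupations commute, so the ground state defines a probability distribution of binary strings. Turn each string into an $L$-periodic function $u(y)$, constant on cells of length $b_0$.

Let $\nu$ be the mean of $u$ and $m$ the number of filled intervals per period. Put $d=L/m$ and $z=\pi\Lambda/d$, with $z=0$ for a constant string. Let $D_u(b)$ be the mean of $|u(y+b)-u(y)|$. We write $\av{\cdot}$ for the expectation over strings integrated over $r=a/\sqrt N$. Equation~(\ref{resol}) and its second derivative at $k=0$ give
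\begin{equation}\label{moments}
\av\nu=2\pi,\qquad\overline M/N^2=\av{r^2\nu}/4\pi+O(L^2/N).
\end{equation}

Set $\bar D(b)=N\av{D_u(b)}$. This function is at most $4\pi N$ and is linear between multiples of $b_0$. At such multiples $b\le L$, counting pairs of sites gives
\[
\bar D(b)=(1-b/L)D(b)+(b/L)D(L-b).
\]
With Eq.~(\ref{Dprop}), it follows that for all $b\ge b_0$,
\begin{equation}\label{Dbar}
|\bar D(b)-D(b)|\le Cb_0T+CN\min(1,b/L).
\end{equation}
For fixed $s>1$, Eq.~(\ref{flat}) improves this to $o(U)\,b$ on $[b_0,sb_0]$. The range $b>sb_0$ contributes at most $CT/s+CN\ln L/L$ to $\int|\bar D-D|\,db/b^2$. Letting $s\to\infty$ last shows that the whole integral over $b\ge b_0$ is $o(U)$.

In addition, $N\av{2/d}=\bar D(b_0)/b_0\le T(1+Cb_0^{-1/28})+CN/L$. These errors remain $o(U)$ after multiplication by $\ln\Lambda$. So Eq.~(\ref{Jlow}) becomes
\begin{equation}\label{Jclass}
J\ge N\Big\langle\!\!\Big\langle\frac2d\ln\frac\Lambda{b_0}-\int_{b_0}^\infty\frac{D_u(b)}{b^2}db\Big\rangle\!\!\Big\rangle-o(U).
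\end{equation}

The remaining problem is classical. Giuliani, Lebowitz and Lieb~\cite{gll} showed that regular stripes are optimal for every exponential kernel. We include a short proof of the version for a ring.

\begin{lemma}\label{class}
For every $s>0$, $\int_0^\infty e^{-sb}[\mathcal D(b;d,\nu)-D_u(b)]\,db\ge0$.
\end{lemma}

\begin{proof}
The case of constant $u$ is trivial. In general, Fourier series show that
\[
\int_0^\infty e^{-sb}D_u(b)\,db=\frac2{sL}\min_v\int_0^L[(u-v)^2+s^{-2}v'^2]\,dy,
\]
with the minimum over periodic $v$. Restrict $v$ to take a common value $t$ at all jumps of $u$. A filled interval of length $l$ then contributes $(2/s)(1-t)^2\tanh(sl/2)$ to the last integral. An empty one contributes $(2/s)t^2\tanh(sl/2)$. By concavity, the sum can only increase if we equalize the filled lengths and equalize the empty lengths. For regular stripes the restriction costs nothing for a suitable $t$, since the unique minimizer inherits their translation and reflection symmetries.
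\end{proof}

All intervals have length at least $b_0$, so $D_u=\mathcal D=2b/d$ for $b\le b_0$. Using $b^{-2}=\int_0^\infty se^{-sb}ds$, Lemma~\ref{class} gives
\[
\Gamma(u):=\int_0^\infty[\mathcal D(b;d,\nu)-D_u(b)]\frac{db}{b^2}\ge0 .
\]
Integration by parts and Euler's product for the sine give
\[
\int_{b_0}^\infty\mathcal D\,\frac{db}{b^2}=\frac2d\Big[1+\ln\frac{\nu d}{b_0}+\sum_{n\ge1}\ln\Big(1-\frac{\nu^2}{n^2}\Big)\Big]=\frac2d\Big[1+\ln\frac{d\sin\pi\nu}{\pi b_0}\Big].
\]
Insert these relations into Eq.~(\ref{Jclass}) and use $z\ln(z/t)-z\ge-t+(\sqrt z-\sqrt t)^2$. We obtain
\begin{equation}\label{Jfinal}
\frac J{4\pi U}\ge\frac1{2\pi^2}\av{-\sin\pi\nu+(\sqrt z-\sqrt{\sin\pi\nu})^2}+\frac\Lambda{4\pi}\av\Gamma-o(1).
\end{equation}

The function $(gr^2/2-\mu)\nu-\sin(\pi\nu)/\pi$ on $[0,1]$ has second derivative $\pi\sin\pi\nu$. It therefore exceeds its minimum by at least $c|\nu-\nu_g(r)|^3$. Equations~(\ref{Jdef}), (\ref{moments}) and (\ref{Jfinal}) now give
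\begin{equation}\label{lower}
\frac{E-e_1N}{N\Delta}\ge\mathcal F_g[\nu_g]+c\av{|\nu-\nu_g|^3+(\sqrt z-\sqrt{\sin\pi\nu})^2+\Lambda\Gamma}-o(1).
\end{equation}
Together with Eq.~(\ref{upper}), this proves part (i).

\subsection{Structure of the ground state}

Each nonnegative term in Eq.~(\ref{lower}) must vanish in the limit. Since $\nu_g$ has compact support and $\av\nu=\int\nu_g\,d^2r$, H\"older's inequality gives
\begin{equation}\label{conv}
\av{|\nu-\nu_g|}\to0,\qquad\av{|z-\sin\pi\nu_g|}\to0,\qquad\Lambda\av\Gamma\to0 .
\end{equation}

The Fourier transform of $\varrho$ is $e^{-k^2/4}\langle\rho_k\rangle$. By Eq.~(\ref{resol}), the transform of the expectation of $\nu/2\pi$, as a function of $a$, is $F(k)[1+O(L|k|)]\langle\rho_k\rangle$. The two agree up to $o(N)$ when $k=O(N^{-1/2})$, so Eq.~(\ref{conv}) gives the weak convergence of the density.

Equations~(\ref{moments}) and (\ref{conv}) give $\liminf\overline M/N^2\ge\int r^2\nu_g\,d^2r/4\pi$. The opposite bound follows from part (i) and Eqs.~(\ref{Jdef}), (\ref{Jfinal}) and (\ref{conv}). This proves part (ii).

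For part (iii), consider
\[
h_N(b)=\av{\mathcal D(\Lambda b;d,\nu)}-\bar D(\Lambda b)/N .
\]
These functions are uniformly bounded and have Lipschitz constant at most $C\av z\le C$. Their Laplace transforms are nonnegative by Lemma~\ref{class}. Integrated against $s\,ds$, the transforms give $\Lambda\av\Gamma\to0$. By Fatou's lemma, every locally uniform limit of $h_N$ has zero Laplace transform, and hence $h_N\to0$.

For fixed $b$, $\mathcal D(\Lambda b;d,\nu)$ is a Lipschitz function of $(z,\nu)$. Equations~(\ref{Dbar}) and (\ref{conv}) therefore give
\begin{equation}\label{pair}
\frac{D(\Lambda b)}N\to\int d^2r\,\mathcal D\Big(b;\frac\pi{\sin\pi\nu_g},\nu_g\Big)\qquad(b>0).
\end{equation}
By Eq.~(\ref{planch}), $F^2S/2\pi N$ is a probability density. Under it, $\Lambda k_y$ has characteristic function $1-D(\Lambda b)/4\pi N$. Equations~(\ref{calD}) and (\ref{pair}) and L\'evy's continuity theorem identify its limiting law with the one in Eq.~(\ref{bragg}).

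It remains to show that $\Lambda k_x\to0$ in probability. Fix $s,\eta>0$. On the set $\{\Lambda|k_y|\le s,\ \Lambda|k_x|\ge\eta\}$ we have $k_x^2/|k|\ge c/\Lambda$, with $c$ depending on $s$ and $\eta$. The part of this set with $|k|\le\delta$ thus has probability at most $CS[w_11_{|k|\le\delta}]/U$. By Lemma~\ref{rigid} with a smooth cutoff and Eq.~(\ref{Tbound}), the limit superior of this quantity is $O(\delta)$. The part with $|k|>\delta$ has probability at most $C_\delta T/N\to0$, by Lemma~\ref{coer}. Now let $\delta\to0$ and use the tightness of $\Lambda k_y$. Since $F(k/\Lambda)\to1$ locally uniformly, part (iii) follows. \qed

\section{Global phase diagram at large tilt}\label{phase}

The theorem shows that the phase diagram near $90^\circ$ depends on $N$, $\alpha$ and $\theta$ only through $g=\alpha N/\Delta$. Integrating Eq.~(\ref{profile}) gives two regimes.

For $g\ge1$ the normalization yields $\mu=g$. A $\nu=1$ core occupies $r^2\le2(1-1/g)$ and holds a fraction $1-1/g$ of the particles. A striped halo surrounds it and extends to $r^2=2(1+1/g)$. In this regime
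\begin{equation}
\frac{E-e_1N}{N\Delta}\to\frac g2-\frac1{4g},\qquad\frac{\overline M}{L_0}\to1+\frac1{2g^2}.
\end{equation}

For $g<1$ the whole cloud is striped. Its central filling $\beta/\pi$ and its angular momentum are given by
\begin{equation}
\pi g=\sin\beta-\beta\cos\beta,\qquad\frac{\overline M}{L_0}\to\frac{4\beta+2\beta\cos2\beta-3\sin2\beta}{4\pi g^2}.
\end{equation}

The IQH core therefore appears at $\alpha_c\sim\Delta/N$. In a thin layer ($q=0$) we have $\kappa=4/3$ and $I=(\ln2-\gamma_E)/2$, so
\begin{equation}
\Lambda=\frac{e^{-1-\gamma_E/2}}{\sqrt2}\,e^{\frac43\tan^2\theta},\qquad\alpha_c\sim\frac{\sqrt2\,e^{1+\gamma_E/2}}{\pi N}\cos^2\theta\;e^{-\frac43\tan^2\theta}.
\end{equation}

The instability of the compact droplet is not restricted to angles near $90^\circ$. Fix any $\theta<90^\circ$ and any value of $\alpha N$, the scaling in which the trap and interaction energies are both extensive. Choose $d$ so large that the right side of Eq.~(\ref{stripeE}) is negative at $\nu=1/2$. Apply the construction of Sec.~\ref{trial}, with $L\sim N^{1/4}$ a multiple of $d$. Fill the region $r^2<2(1-\eta)$ completely, and put half-filled stripes in $2(1-\eta)<r^2<2(1+\eta)$. Up to $o(N)$, the interaction energy falls by at least a $\theta$-dependent positive multiple of $\eta N$, while the trap energy rises by $\alpha N^2\eta^2/2$. Taking $\eta$ small gives
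\begin{equation}
\limsup_{N\to\infty}\frac{E-\alpha L_0-e_1N}N<0 .
\end{equation}
By Eq.~(\ref{droplet}), every elliptical IQH droplet of fixed aspect ratio then lies an extensive energy above the ground state. By Eq.~(\ref{ninety}), $\theta=90^\circ$ is the only exception.

These results do not conflict with the small-system data. The formula for $\Lambda$ gives about $11$ at $60^\circ$ and about $90$ at $65^\circ$, whereas a circular droplet of eight particles has diameter $8$. The theorem gives no error bars at these angles, but the comparison suggests that the clusters of Refs.~\cite{qiu,hu} are too small to contain a stripe period.

\section{Conclusion}\label{concl}

We have shown that the strongly tilted dipolar Fermi gas in the LLL forms quantum Hall stripes, and have found their energy, period and distribution in a trap with exact leading constants. The compact IQH droplet minimizes the energy per particle at $\theta=90^\circ$ and, at fixed $\alpha N$, at no smaller angle. Near $90^\circ$ the filled Landau level survives as a core only when $\alpha N$ exceeds $\Delta$. The proof rests on Lemma~\ref{key}, which shows that quantum correlations cannot lower the line tension of a $\nu=1$ edge along in-plane dipoles.

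The solution is asymptotic in $\theta$ and takes the LLL Hamiltonian as given. It establishes periodic correlations over any fixed number of stripes, but not long-range order at infinite distance for a fixed angle. It also leaves open the Laughlin side of the phase diagram, and how the stripes connect to the crystal-like states seen at intermediate tilt in Ref.~\cite{qiu}.

\begin{thebibliography}{99}
\bibitem{baranov} M. A. Baranov, K. Osterloh, and M. Lewenstein, Phys. Rev. Lett. \textbf{94}, 070404 (2005); K. Osterloh, N. Barber\'an, and M. Lewenstein, Phys. Rev. Lett. \textbf{99}, 160403 (2007).
\bibitem{qiu} R.-Z. Qiu, S.-P. Kou, Z.-X. Hu, X. Wan, and S. Yi, \emph{Quantum Hall effects in fast rotating Fermi gases with anisotropic dipolar interaction}, arXiv:1104.0100.
\bibitem{hu} Z.-X. Hu, Q. Li, L.-P. Yang, W.-Q. Yang, N. Jiang, R.-Z. Qiu, and B. Yang, \emph{Phase transition and intrinsic metric of the dipolar fermions in quantum Hall regime}, arXiv:1710.05597.
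\bibitem{gap} OpenAI, \emph{A Fock-space inequality and the Laughlin spectral gap} and \emph{Uniform stability of the spherical Laughlin gap}, preprints (2026), github.com/openai/math.
\bibitem{ng} K.-O. Ng and D. Vanderbilt, Phys. Rev. B \textbf{52}, 2177 (1995).
\bibitem{spivak} B. Spivak and S. A. Kivelson, Phys. Rev. B \textbf{70}, 155114 (2004).
\bibitem{gll} A. Giuliani, J. L. Lebowitz, and E. H. Lieb, \emph{Modulated phases of a 1D sharp interface model in a magnetic field}, arXiv:0905.3758.
\bibitem{kfs} A. A. Koulakov, M. M. Fogler, and B. I. Shklovskii, Phys. Rev. Lett. \textbf{76}, 499 (1996).
\bibitem{mc} R. Moessner and J. T. Chalker, Phys. Rev. B \textbf{54}, 5006 (1996).
\bibitem{haldane} F. D. M. Haldane, arXiv:1112.0990.
\bibitem{wen} X.-G. Wen, Phys. Rev. B \textbf{41}, 12838 (1990).
\bibitem{erdahl} R. M. Erdahl, Int. J. Quantum Chem. \textbf{13}, 697 (1978).
\bibitem{dgm} I. Daubechies, A. Grossmann, and Y. Meyer, J. Math. Phys. \textbf{27}, 1271 (1986).
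\end{thebibliography}

\end{document}
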